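\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\bK}{\mathbb K}
\newcommand{\cH}{\mathcal H}
\newcommand{\Ss}{\mathfrak S}
\newcommand{\Vn}{V^{\ot n}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\db}{\mathrm{db}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The integral on quantum super groups of type $A$]
{A Short Proof of the Integral Formula for Quantum Super Groups of Type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ph\`ung H\^o Hai showed that the Hopf super algebra of a Hecke symmetry has a
unique integral and computed it. We derive his theorem from one identity in the
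Hecke algebra, which needs to be tested against only two elements.
\end{abstract}
\maketitle

\section*{Introduction}

The moments of the Haar measure on $U(d)$ can be collected in one formula. For an
operator $f$ on $(\mathbb C^d)^{\ot n}$ put
$A(f)=\sum_{w\in\Ss_n}\tr(fw^{-1})\,w$. Collins and \'Sniady \cite{CS} showed
that, as operators on the tensor space,
\[
\int_{U(d)}U^{\ot n}f\,(U^{-1})^{\ot n}\,dU=A(\id)^{-1}A(f).
\]
Their argument starts from the fact that the Haar measure exists and has total
mass one.

On a Hopf algebra, the part of the Haar measure is played by an integral, that is,
an invariant linear form. Let $H_R$ be the Hopf super algebra of a Hecke symmetry
$R$ of birank $(r,s)$. If $rs>0$, the argument above cannot be imitated: the
existence of an integral is part of the problem, the integral vanishes at $1$, and
the analogue of $A(\id)$ is not invertible. Nevertheless, Hai
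\cite[Theorem 3.2]{H} proved that an integral exists and is unique up to a scalar,
and he gave its value on every monomial. His formula contains certain central
elements $P_n$ of the Hecke algebras in place of $A(\id)^{-1}$. He assumed that
the quantum rank of $R$ is $-[s-r]_q$, which was later shown to hold always
\cite{H3,GPS}.

The proof in \cite{H} first reduces the theorem to conditions on a sequence of
matrices. Their sufficiency is attributed to the Yang--Baxter equation, without
details. Two of the conditions are contraction rules. They are verified
separately, by computations in the Hecke algebra for which \cite{H} refers to
\cite{H1}. Finally, a recursion for $P_n$ is obtained from Murphy's primitive
idempotents, by interpolation and by sorting standard tableaux. We know of no other
proof for a general Hecke symmetry. For the standard group $SL_q(m|n)$, Scheunert
and Zhang \cite{SZ} construct an integral in a different form, using the quantized
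enveloping algebra.

We keep Hai's outline and his elements $P_n$, and remove the computations. The
tool is the quantum version $A_n$ of the map $A$, characterized as the transpose
of the action of the Hecke algebra. It satisfies
\[
A_n(f\ot\id)=(L_n+\kappa)A_{n-1}(f),
\]
where $L_n$ is the Murphy operator and $\kappa$ is the quantum rank. This is a
coordinate-free form of the identity quoted from \cite{H1} in the proof of
\cite[Lemma 2.1]{H}. In this form both sides are bimodule maps, so it is enough to
test them against $1$ and one generator. The identity gives one contraction rule,
and the other rule is simply its adjoint. It also gives the value of $\kappa$, so
no hypothesis on $\kappa$ is needed. The recursion for $P_n$ becomes an equality
of scalars, and no tableaux or primitive idempotents occur.

Section \ref{s1} fixes the notation and lists the background that we quote. In
Section \ref{s2} we prove the reduction step in full, by the usual sliding of
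strands, which was applied to $H_R$ in \cite[\S2.3]{H1}. We also give a direct
argument for uniqueness. Section \ref{s3} contains the identity above and the
theorem.

\section{Hecke symmetries and their Hopf algebras}\label{s1}

Let $\bK$ be a field of characteristic zero, and let $q\in\bK^\times$ be either
$1$ or not a root of unity. Put $[k]_q=(q^k-1)/(q-1)$, with $[k]_1=k$. Let $V$ be
a finite dimensional super vector space with homogeneous basis $(x_i)$, parities
$\hat\imath$ and dual basis $(\xi^i)$. Repeated indices are summed. A multi-index
$I$ has length $l(I)$, reverse $I'$ and total parity $|\hat I|$. The symbol $\tr$
denotes the ordinary trace, without signs. We use the maps
\[
\ev:V^*\ot V\to\bK,\quad \xi^i\ot x_j\mapsto\delta^i_j,\qquad
\db:\bK\to V\ot V^*,\quad 1\mapsto x_i\ot\xi^i .
\]

An even operator $R(x_i\ot x_j)=x_k\ot x_l\,R^{kl}_{ij}$ determines two further
maps,
\[
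R^\sharp(\xi^a\ot x_i)=x_l\ot\xi^j\,R^{al}_{ij},\qquad
R^*(\xi^b\ot\xi^a)=\xi^j\ot\xi^i\,R^{ab}_{ij}.
\]
Both are obtained from $R$, $\ev$ and $\db$ by tensoring with identities and
composing. One calls $R$ a \emph{Hecke symmetry} if $R_1R_2R_1=R_2R_1R_2$,
$(R-q)(R+1)=0$ and $R^\sharp$ is invertible. We fix such an $R$ and put
$\sigma=(R^\sharp)^{-1}$. The reflection operator $C$ of \cite{H} is given by
$(\ev\,\sigma)(x_j\ot\xi^i)=C^i_j$, and $\kappa:=\tr C$ is the quantum rank.
Applying $\ev\,\sigma$ to the definition of $R^\sharp$ gives
\begin{equation}\label{RC}
R^{al}_{ij}C^j_l=\delta^a_i .
\end{equation}

A \emph{word} is a tensor product of copies of $V$ and $V^*$. A \emph{crossing} is
one of the maps $R,R^*,\sigma$, or one of their inverses, applied to two adjacent
factors of a word. For a word $Y$, let
\[
c_{V,Y}:V\ot Y\to Y\ot V,\qquad c_{Y,V^*}:Y\ot V^*\to V^*\ot Y
\]
be the products of crossings $R,R^*,\sigma$ that carry the extra factor through
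$Y$. If $g:Y\to Y'$ is one of $R,R^*,\sigma,\ev,\db$, or a composite of these, we
have the familiar sliding rules
\begin{equation}\label{slide}
(g\ot\id)\,c_{V,Y}=c_{V,Y'}(\id\ot g),\qquad
(\id\ot g)\,c_{Y,V^*}=c_{Y',V^*}(g\ot\id).
\end{equation}
Indeed, move each $\sigma$ to the other side of the equation. For $g=R$ both rules
are then the Yang--Baxter equation, and for $g=\ev,\db$ they restate the
definitions of $R^\sharp$ and $R^*$. The rules pass to tensor products, composites
and inverses, which covers the remaining cases.

We identify the word $V^{m,n}:=V^{\ot m}\ot V^{*\ot n}$ with
$\Hom(\Vn,V^{\ot m})$, so that $x_I\ot\xi^{L'}$ is the matrix unit sending $x_L$
to $x_I$. The crossings $R$ and $R^*$ on this word are then the maps
$f\mapsto R_if$ and $f\mapsto fR_j$.

Let $\mathcal F$ be the free super algebra on symbols $z^i_j,t^i_j$ of parity
$\hat\imath+\hat\jmath$. The assignments $x_i\mapsto x_j\ot z^j_i$ and
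$\xi^i\mapsto\xi^j\ot t^i_j$ extend, by the rule of signs, to a map
$X\to X\ot\mathcal F$ for each word $X$. Denote its matrix by $Z_X$. Up to sign,
the entries of all the $Z_X$ are the monomials of $\mathcal F$, each occurring
once. The Hopf super algebra $H_R$ is the quotient of $\mathcal F$ by the
relations
\begin{equation}\label{rel}
gZ_Y=Z_{Y'}\,g\qquad\text{for $g:Y\to Y'$ one of $R,\ \ev,\ \db$.}
\end{equation}
Its coproduct is $\Delta(Z_X)^a_c=(Z_X)^a_b\ot(Z_X)^b_c$. Thus words are
$H_R$-comodules, and $\ev$, $\db$ and all crossings are comodule maps. The
relations for $\ev$ and $\db$ say that the matrix
$S(z^i_j)=(-1)^{\hat\jmath(\hat\imath+\hat\jmath)}t^i_j$ is inverse to $(z^i_j)$.
(We fix the signs in these two relations by this formula for the antipode, which
is the one in \cite{H}.)

As in \cite{H}, the coactions on $\Vn$ and $V^{*\ot n}$ are written
$x_I\mapsto x_J\ot Z^J_I$ and $\xi^L\mapsto\xi^K\ot T^L_K$. The coaction on
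$V^{m,n}$ is then
\begin{equation}\label{coact}
x_I\ot\xi^{L'}\longmapsto
(-1)^{|\hat K|(|\hat I|+|\hat J|)}\,x_J\ot\xi^{K'}\ot Z^J_IT^{L'}_{K'} .
\end{equation}

The Hecke algebra $\cH_n$ has generators $T_1,\dots,T_{n-1}$, satisfying the braid
relations and $(T_i-q)(T_i+1)=0$, and basis $T_w$, $w\in\Ss_n$. It acts on $\Vn$
by $\rho(T_i)=R_i$. We write $R_w=\rho(T_w)$, and omit $\rho$ in products with
operators. Let
\[
L_n=\sum_{i=1}^{n-1}q^{-i}\,T_{(n-i,n)}
\]
be the Murphy operator, and let $\tau(h)$ be the coefficient of $1$ in
$h\in\cH_n$. The node $x=(i,j)$ of a diagram $[\lambda]$ has content $c(x)=j-i$.
We quote the following standard facts.

\begin{itemize}
\item[(A)] $C$ is invertible and $C\ot C$ commutes with $R$ \cite[\S2]{GPS}.

\item[(B)] One has $\tau(T_uT_v)=q^{l(u)}\delta_{u,v^{-1}}$, so $\tau$ is a
non-degenerate trace. For $n\ge2$,
$\cH_n=\cH_{n-1}+\cH_{n-1}T_{n-1}\cH_{n-1}$. The algebra $\cH_n$ is semisimple,
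with minimal central idempotents $F_\lambda$, $\lambda\vdash n$, and $L_n$
commutes with $\cH_{n-1}$. For $\mu\vdash n-1$, the product $F_\lambda F_\mu$ is
non-zero exactly when $[\lambda]$ is $[\mu]$ with one node $x$ added, and then
$L_nF_\lambda F_\mu=[c(x)]_qF_\lambda F_\mu$. See \cite{DJ}, \cite{M}.

\item[(C)] Let $(r,s)$ be the birank of $R$, that is, the numbers of zeros and of
poles of the Poincar\'e series of its exterior algebra. Then
$\rho(F_\lambda)\ne0$ exactly when $\lambda$ lies in
$\Gamma_n:=\{\lambda\vdash n:\lambda_{r+1}\le s\}$. See \cite{H2},
\cite[\S3]{GPS}.
\end{itemize}

For $f\in\End(\Vn)$ put $\Tr(f)=\tr(fC^{\ot n})$. Let
$\Tr_n(f)\in\End(V^{\ot n-1})$ be the partial trace of $f(\id\ot C)$ over the last
factor. By (A), the pairing $\Tr(fg)$ is non-degenerate, and $\Tr(hf)=\Tr(fh)$ for
$h\in\cH_n$. By the definitions and \eqref{RC},
\begin{equation}\label{ptr}
\Tr\big(f(g\ot\id)\big)=\Tr\big(\Tr_n(f)\,g\big),\qquad
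\Tr_n(\id)=\kappa\,\id,\qquad \Tr_n(R_{n-1})=\id .
\end{equation}
Inserting $\db$, respectively $\ev\,\sigma$, in the middle of the word gives the
comodule maps $g\mapsto g\ot\id$ and $f\mapsto\Tr_n(f)$ between $V^{n-1,n-1}$ and
$V^{n,n}$.

\section{Linear forms on $H_R$}\label{s2}

An even linear form $\nu$ on a Hopf super algebra is a \emph{left integral} if
$\sum a_1\nu(a_2)=\nu(a)1$ for all $a$, and a \emph{right integral} if
$\sum\nu(a_1)a_2=\nu(a)1$ for all $a$. Before looking at invariance, we need a way
to define linear forms on $H_R$.

\begin{lem}\label{ext}
Let $\Phi_n$, $n\ge0$, be even linear operators on the spaces
$V^{n,n}=\End(\Vn)$ such that
\begin{itemize}
\item[(i)] $\Phi_n(afb)=a\,\Phi_n(f)\,b$ for $a,b\in\cH_n$;
\item[(ii)] $\Phi_n(g\ot\id)=\Phi_{n-1}(g)\ot\id$;
\item[(iii)] $\Tr_n\circ\,\Phi_n=\Phi_{n-1}\circ\Tr_n$.
\end{itemize}
Then there is an even linear form $\phi$ on $H_R$ with
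$\phi(Z_{V^{n,n}})=\Phi_n$ for all $n$, and $\phi(Z_{V^{m,n}})=0$ for $m\ne n$.
\end{lem}

\begin{proof}
Given a word $X$, apply crossings $R^\sharp$ as long as possible. This yields an
isomorphism $s_X:X\to V^{m,n}$. It does not depend on the order of the steps,
because two occurrences of $V^*\ot V$ in a word cannot overlap. Put
$\Phi_X=s_X^{-1}\Phi_ns_X$ if $m=n$, and $\Phi_X=0$ otherwise. Define an even form
$\phi$ on $\mathcal F$ by $\phi(Z_X)=\Phi_X$.

Call a map of words $u:X\to X'$ \emph{good} if $u\,\Phi_X=\Phi_{X'}u$. The ideal
generated by \eqref{rel} is spanned by the entries of the matrices
$uZ_X-Z_{X'}u$, where $u=\id\ot g\ot\id$ and $g$ is $R$, $\ev$ or $\db$. So we
must show that these maps $u$ are good. Composites and inverses of good maps are
good.

\emph{All crossings are good.} For $R^\sharp$ this holds by the definition of
$\Phi_X$. Let $u$ be $R$ on two adjacent factors. Compute $s_X$ by moving the
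factors $V^*$ to the right one at a time, beginning with the last. Each of them
passes both of our factors or neither. Hence $s_Xu=R_is_X$ for some $i$ by
\eqref{slide}, and $u$ is good by (i). For $R^*$ argue in the same way, moving the
factors $V$ to the left.

\emph{The maps $\id\ot g\ot\id$ with $g=\db$ or $g=\ev\,\sigma$ are good.} By
\eqref{slide}, moving $g$ past a neighbouring factor changes the map only by
crossings, and so does not affect goodness. Move $g$ to the far left, bring the
other factors to the form $V^{m,n}$ by crossings, and move $g$ back past
$V^{\ot m}$. The resulting map is good by (ii) or (iii) if $m=n$, and trivially
otherwise.

Since $\ev=(\ev\,\sigma)R^\sharp$, this completes the proof.
\end{proof}

Integrals are unique in general, by a theorem of Sullivan \cite{Su} and its super
version \cite{SZ}. Ours will be two-sided, and then the classical Fubini argument
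for Haar measures is enough (compare \cite{VD}).

\begin{lem}\label{uniq}
If a Hopf super algebra has a non-zero two-sided integral $\phi$, then every left
integral $\nu$ is a multiple of $\phi$.
\end{lem}

\begin{proof}
Left invariance of $\nu$, applied to $aS(b_1)$, gives
\[
\sum\nu\big(aS(b_1)\big)\,b_2=\sum a_1S(b_2)b_3\;\nu\big(a_2S(b_1)\big)
=\sum a_1\,\nu\big(a_2S(b)\big).
\]
The sign in the middle term would be $(-1)^{\hat b_2(\hat a_2+\hat b_1)}$, which
is $1$ because $\nu$ is even. Apply $\phi$, using its left invariance on the left
side and its right invariance on the right side. We get
$\nu(a)\phi(b)=\phi(a)\nu(S(b))$. Now choose $b$ with $\phi(b)=1$.
\end{proof}

\section{The construction of the integral}\label{s3}

Define $A_n:\End(\Vn)\to\cH_n$ as the transpose of $\rho$:
\begin{equation}\label{defA}
\tau\big(A_n(f)\,h\big)=\Tr(fh)\qquad\text{for all }h\in\cH_n .
\end{equation}
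Explicitly, $A_n(f)=\sum_wq^{-l(w)}\Tr(fR_{w^{-1}})\,T_w$. Three properties follow
at once from \eqref{defA}.
\begin{itemize}
\item[(a)] $A_n(afb)=aA_n(f)b$ for $a,b\in\cH_n$, since $\tau$ and $\Tr$ are
cyclic with respect to $\cH_n$.
\item[(b)] If $\lambda\notin\Gamma_n$, then $F_\lambda A_n(f)=0$ for all $f$. This
follows from (a) and (C).
\item[(c)] If $\lambda\in\Gamma_n$, then $F_\lambda=A_n(f_\lambda)$ for some
$f_\lambda$. Indeed, the form $h\mapsto\tau(F_\lambda h)$ vanishes on $\ker\rho$,
and the pairing $\Tr(fg)$ is non-degenerate.
\end{itemize}

\begin{lem}\label{key}
For $n\ge1$ and $g\in\End(V^{\ot n-1})$,
\[
A_n(g\ot\id)=(L_n+\kappa)\,A_{n-1}(g).
\]
\end{lem}

\begin{proof}
As functions of $g$, both sides are maps of $\cH_{n-1}$-bimodules. Moreover
$\cH_n$ is generated as such a bimodule by $1$ and $T_{n-1}$ (by $1$ alone if
$n=1$). So it suffices to pair both sides with these two elements by means of
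$\tau$. By \eqref{ptr}, the left side gives $\kappa\Tr(g)$ and $\Tr(g)$. Since
$\tau(A_{n-1}(g))=\Tr(g)$, it remains to see that
\[
\tau\big((L_n+\kappa)\,y\big)=\kappa\,\tau(y),\qquad
\tau\big((L_n+\kappa)\,y\,T_{n-1}\big)=\tau(y)
\qquad(y\in\cH_{n-1}).
\]
Take $y=T_u$ with $u\in\Ss_{n-1}$. The first equality holds because no
transposition $(i,n)$ lies in $\Ss_{n-1}$. For the second, $T_uT_{n-1}=T_v$, where
$v=u\cdot(n-1,n)$ sends $n-1$ to $n$. Thus $v\ne1$, and $v=(i,n)$ only when
$i=n-1$ and $u=1$. In that case the value is $q^{-1}\tau(T_{n-1}^2)=1$.
\end{proof}

The hypothesis made in \cite{H} is an immediate consequence.

\begin{cor}[\cite{H3}, \cite{GPS}]\label{rank}
$\kappa=-[s-r]_q$.
\end{cor}

\begin{proof}
Let $\lambda=((s+1)^{r+1})\vdash n$, and let $\mu$ be obtained by removing its
corner, which has content $s-r$. Then $\lambda\notin\Gamma_n$ and
$\mu\in\Gamma_{n-1}$. By (b), (c) and Lemma \ref{key},
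\[
0=F_\lambda A_n(f_\mu\ot\id)=F_\lambda(L_n+\kappa)F_\mu
=([s-r]_q+\kappa)\,F_\lambda F_\mu ,
\]
and $F_\lambda F_\mu\ne0$ by (B).
\end{proof}

Let $\Omega_n$ consist of those $\lambda\in\Gamma_n$ whose diagram contains the
rectangle $[(s^r)]$. For $\lambda\in\Omega_n$ put, following \cite{H},
\[
p_\lambda=\prod_{x\in[\lambda]\setminus[(s^r)]}\frac{q^{r-s}}{[c(x)+r-s]_q}
=\prod_{x\in[\lambda]\setminus[(s^r)]}\frac1{[c(x)]_q+\kappa},
\]
and put $p_\lambda=0$ for all other $\lambda$. No denominator vanishes: a node of
content $s-r$ has the form $(r+k,s+k)$, so it lies in the rectangle if $k\le0$ and
outside $[\lambda]$ if $k>0$. Define
\[
P_n=\sum_{\lambda\vdash n}p_\lambda F_\lambda .
\]
This element of $\cH_n$ is central, and it is zero for $n<rs$.

\begin{lem}\label{rec}
For $n\ge1$, the elements $P_n(L_n+\kappa)$ and $P_{n-1}$ act on $\Vn$ by the same
operator.
\end{lem}

\begin{proof}
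The products $F_\lambda F_\mu$ sum to $1$. By (B) and (C), it is therefore enough
to check that
\[
p_\lambda\big([c(x)]_q+\kappa\big)=p_\mu
\]
when $\lambda\in\Gamma_n$ and $[\lambda]$ is $[\mu]$ with the node $x$ added. If
both diagrams contain the rectangle, this is the definition of $p_\lambda$. If
neither does, both sides are zero. Otherwise $x$ is the corner $(r,s)$ of the
rectangle, so $[c(x)]_q+\kappa=0$, and again both sides are zero.
\end{proof}

We can now prove Hai's theorem.

\begin{thm}\label{main}
Let $R$ be a Hecke symmetry of birank $(r,s)$. Then $H_R$ has a non-zero two-sided
integral $\int$, and every left integral is a scalar multiple of it. It vanishes
on $Z^J_IT^L_K$ unless $l(I)=l(K)\ge rs$. For $l(I)=l(K)=n$,
\begin{equation}\label{formula}
\int\big(Z^J_IT^{L'}_{K'}\big)=(-1)^{|\hat K|(|\hat K|+|\hat L|)}
\sum_{w\in\Ss_n}q^{-l(w)}\big(P_nC^{\ot n}R_{w^{-1}}\big)^L_I\,(R_w)^J_K .
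\end{equation}
\end{thm}

\begin{proof}
Define even operators $\Phi_n$ on $\End(\Vn)$ by
\begin{equation}\label{Phi}
\Phi_n(f)=\rho\big(P_nA_n(f)\big)
=\sum_{w\in\Ss_n}q^{-l(w)}\Tr\big(fP_nR_{w^{-1}}\big)\,R_w .
\end{equation}
The two expressions agree because $P_nA_n(f)=A_n(fP_n)$.

\emph{Existence of the form.} We check the conditions of Lemma \ref{ext}.
Condition (i) follows from (a), as $P_n$ is central. By Lemmas \ref{key} and
\ref{rec},
\[
\Phi_n(g\ot\id)=\rho\big(P_n(L_n+\kappa)A_{n-1}(g)\big)=\Phi_{n-1}(g)\ot\id,
\]
which is (ii). Next, by \eqref{defA},
\[
\Tr\big(f\,\Phi_n(g)\big)=\tau\big(A_n(f)P_nA_n(g)\big)
=\Tr\big(\Phi_n(f)\,g\big),
\]
so $\Phi_n$ is self-adjoint for the non-degenerate pairing $\Tr(fg)$. By
\eqref{ptr}, $\Tr_n$ is adjoint to $g\mapsto g\ot\id$. Hence (iii) is the adjoint
of (ii). Let $\int$ be the form given by Lemma \ref{ext}.

\emph{The formula.} In \eqref{Phi} take for $f$ the matrix unit
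$x_I\ot\xi^{L'}$, so that $\tr(fM)=M^L_I$ for any operator $M$. Comparison with
\eqref{coact} gives \eqref{formula}. Here the evenness of $\int$ allows us to
replace $|\hat I|+|\hat J|$ by $|\hat K|+|\hat L|$ in the sign. The vanishing
statement holds by construction, since $P_n=0$ for $n<rs$.

\emph{Invariance.} Let $X=V^{n,n}$. Each summand in \eqref{Phi} is a composite
$X\to\bK\to X$ of comodule maps: the first is built from crossings and the maps
$\Tr_k$, the second from crossings and $\db$. Therefore
\[
Z_X\Phi_n=\Phi_n=\Phi_nZ_X .
\]
Since $\Phi_n=\int Z_X$, these equations are left and right invariance on the
entries of $Z_X$. For $X=V^{m,n}$ with $m\ne n$, invariance holds because
$\int Z_X=0$. The entries of these matrices span $H_R$, as every word is
isomorphic, as a comodule, to some $V^{m,n}$.

\emph{Non-vanishing and uniqueness.} For $\lambda=(s^r)$ we have $p_\lambda=1$, so
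$\Phi_{rs}(f_\lambda)=\rho(F_\lambda)\ne0$ by (c) and (C). Thus $\int\ne0$, and
Lemma \ref{uniq} finishes the proof.
\end{proof}

\noindent{\bf Remark.} Lemma \ref{key} gives
$A_n(\id)=\prod_{k=1}^n(L_k+\kappa)$. This is the known expression of the Markov
trace through Jucys--Murphy elements (see \cite{TZ} and the references there). For
$q=1$ it is Jucys' identity, which has been used in the same way for the Haar
measure of $U(d)$ \cite{ZJ}. On the block $\lambda$ the product equals
$\prod_{x\in[\lambda]}([c(x)]_q+\kappa)$. So for $\lambda\in\Omega_n$ the number
$p_\lambda$ is its inverse, once the factors coming from the rectangle are left
out. When $rs=0$ nothing is left out, and \eqref{Phi} has exactly the shape of the
formula with which we began.

\begin{thebibliography}{99}

\bibitem{CS} B. Collins and P. \'Sniady, \emph{Integration with respect to the
Haar measure on unitary, orthogonal and symplectic group}, Comm. Math. Phys.
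\textbf{264} (2006), 773--795.

\bibitem{DJ} R. Dipper and G. James, \emph{Blocks and idempotents of Hecke
algebras of general linear groups}, Proc. London Math. Soc. (3) \textbf{54}
(1987), 57--82.

\bibitem{GPS} D. Gurevich, P. Pyatov and P. Saponov, \emph{Representation theory
of (modified) reflection equation algebra of $GL(m|n)$ type}, St. Petersburg Math.
J. \textbf{20} (2009); arXiv:math/0612815.

\bibitem{H} Ph\`ung H\^o Hai, \emph{The integral on quantum super groups of type
$A_{r|s}$}, arXiv:math/9812036.

\bibitem{H1} Ph\`ung H\^o Hai, \emph{On matrix quantum groups of type $A_n$},
Internat. J. Math. \textbf{11} (2000); arXiv:q-alg/9708007.

\bibitem{H2} Ph\`ung H\^o Hai, \emph{Poincar\'e series of quantum spaces
associated to Hecke operators}, Acta Math. Vietnam. \textbf{24} (1999), 235--246.

\bibitem{H3} Ph\`ung H\^o Hai, \emph{The homological determinant of quantum groups
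of type $A$}, Proc. Amer. Math. Soc. \textbf{133} (2005); arXiv:math/0305115.

\bibitem{M} A. Mathas, \emph{Iwahori--Hecke algebras and Schur algebras of the
symmetric group}, Univ. Lecture Ser. 15, Amer. Math. Soc., 1999.

\bibitem{SZ} M. Scheunert and R. B. Zhang, \emph{Invariant integration on
classical and quantum Lie supergroups}, J. Math. Phys. \textbf{42} (2001);
arXiv:math/9911200.

\bibitem{Su} J. B. Sullivan, \emph{The uniqueness of integrals for Hopf algebras
and some existence theorems of integrals for commutative Hopf algebras},
J. Algebra \textbf{19} (1971), 426--440.

\bibitem{TZ} K. Tolmachov and H. Zhylinskyi, \emph{Generalized Markov traces and
Jucys--Murphy elements}, arXiv:2507.19896.

\bibitem{VD} A. Van Daele, \emph{An algebraic framework for group duality},
Adv. Math. \textbf{140} (1998), 323--366.

\bibitem{ZJ} P. Zinn-Justin, \emph{Jucys--Murphy elements and Weingarten
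matrices}, Lett. Math. Phys. \textbf{91} (2010), 119--127.

\end{thebibliography}

\end{document}
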